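# A complete classification of the guarded Fraïssé Orlicz sequence spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Rancourt and Fakhoury proved that $\ell_M$ is cofinally Fraïssé when $M$ satisfies several smoothness, growth and supermultiplicativity conditions. We replace these by one necessary and sufficient condition. A separable Orlicz sequence space $\ell_M$ other than $\ell_2$ is guarded Fraïssé, equivalently cofinally Fraïssé, if and only if $M$ does not belong to its Lindenstrauss–Tzafriri set $C_M$. The main step is to show that, in every separable Orlicz sequence space, almost isometric self-embeddings almost preserve the modular.

## 1. Introduction

All spaces are real. An Orlicz function is an even convex function $M:\mathbb R\to[0,\infty)$ vanishing only at $0$, normalized by $M(1)=1$. Put
$$\rho(x)=\sum_i M(x_i),\qquad \|x\|=\inf\{s>0:\rho(x/s)\le1\}.$$
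This norm defines $\ell_M=\ell_M^\infty$ and its $n$-dimensional sections $\ell_M^n$. **We always assume the $\Delta_2$-condition at $0$**, which is equivalent to separability of $\ell_M$.

There is then $q\ge2$ with $tM'_-(t)\le qM(t)$ on $(0,1]$. The norm depends only on $M|_{[0,1]}$, so we take $M(t)=|t|^q$ for $|t|\ge1$. Following [LT, §4.a], set
$$M_\lambda(t)=\frac{M(\lambda t)}{M(\lambda)},\qquad C_{M,\Lambda}=\overline{\operatorname{conv}}\{M_\lambda|_{[0,1]}:0<\lambda\le\Lambda\},\qquad C_M=\bigcap_{\Lambda>0}C_{M,\Lambda},$$
with closures in $C[0,1]$. We write $M\in C_M$ for $M|_{[0,1]}\in C_M$.

Let $\operatorname{Emb}_K(E,X)$ be the set of linear maps $T:E\to X$ with $K^{-1}\|x\|\le\|Tx\|\le K\|x\|$. A separable Banach space $X$ is:

- *guarded Fraïssé* if, for every finite-dimensional $E\subset X$ and $\varepsilon>0$, there are a finite-dimensional $F\supset E$ and $\delta>0$ such that $\operatorname{Iso}(X)$ acts $\varepsilon$-transitively on $\{T|_E:T\in\operatorname{Emb}_{1+\delta}(F,X)\}$;
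- *cofinally Fraïssé* if, for every $\varepsilon>0$, there is a cofinal family of finite-dimensional subspaces $E$, each admitting $\delta>0$ such that $\operatorname{Iso}(X)$ acts $\varepsilon$-transitively on $\operatorname{Emb}_{1+\delta}(E,X)$.

Here *cofinal* means that every finite-dimensional subspace lies, up to an arbitrarily small error, in a member of the family. Cúth, de Rancourt and Doucha [CRD] proved that the guarded Fraïssé spaces are exactly those with a $G_\delta$ isometry class. They also showed that cofinally Fraïssé implies guarded Fraïssé [CRD, Proposition 8.15].

### Previous results

The Gurariĭ space, the spaces $L_p[0,1]$, and many spaces $L_p(L_r)$ are guarded Fraïssé, while $\ell_p$ is not for $p\ne2$ [FLMT, CDDK, CRD].

For Orlicz sequence spaces, the best result I know is due to de Rancourt and Fakhoury [RF], building on Randrianantoanina [Ra]. They make two assumptions.

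- **(H1)** $M$ is $C^3$, $M'''$ is increasing, $M(t)=o(t^3)$, and $tM^{(i)}(t)/M^{(i-1)}(t)$ is bounded near $0$ for $i=1,2,3$.
- **(H2)** For every $\varepsilon>0$ there is $\alpha>1$ with $M(st)\ge\alpha M(s)M(t)$ for $0<s,t\le1-\varepsilon$.

Under (H1), almost isometric embeddings almost preserve disjointness [RF, Theorem 1.6]. Under (H1) and (H2), they almost preserve basis vectors up to sign, and $\ell_M$ is cofinally Fraïssé [RF, Theorem 1.8 and Corollary 1.10].

### New results

**Theorem A.** *Suppose $M$ is not $t^2$ on $[0,1]$. The following are equivalent.*

1. *$\ell_M$ is guarded Fraïssé.*
2. *$\ell_M$ is cofinally Fraïssé.*
3. *There is $n_0\in\mathbb N$ such that for every $\varepsilon>0$ there is $\delta>0$ with this property: if $n_0\le n\le\infty$, every $T\in\operatorname{Emb}_{1+\delta}(\ell_M^n,\ell_M)$ maps each $e_i$ within $\varepsilon$ of some $\pm e_l$.*
4. *$M\notin C_M$.*

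The excluded space $\ell_2$ is cofinally Fraïssé, so this settles every separable Orlicz sequence space with the Luxemburg norm.

Condition (H2) alone implies (4), because it gives $\Phi(1/2)\ge\alpha M(1/2)$ for all $\Phi\in C_M$. In their class, de Rancourt and Fakhoury obtain (3) with $n_0=2$. Our $n_0$ is not explicit, and it cannot be $2$ in general (see §5).

The key result needs no hypothesis beyond separability.

**Theorem B.** *For every $M$ and $\varepsilon>0$ there are $n_1\in\mathbb N$ and $\delta>0$ such that*
$$|\rho(Tx)-\rho(x)|\le\varepsilon$$
*whenever $n_1\le n\le\infty$, $T\in\operatorname{Emb}_{1+\delta}(\ell_M^n,\ell_M)$ and $\|x\|\le1$.*

Ben Yaacov [BY] proved a modular-preservation result for isometric lattice embeddings of Nakano spaces. In Theorem B the maps are only linear, and they need not preserve disjointness.

**Corollary C.**

(a) *If $M$ is regularly varying at $0$ with index $p\in[1,\infty)$, then $\ell_M$ is cofinally Fraïssé unless $p\neq2$ and $M(t)=t^p$ on $[0,1]$.*

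(b) *For every $\varepsilon>0$, every separable Orlicz sequence space is $(1+\varepsilon)$-isomorphic to a cofinally Fraïssé Orlicz sequence space.*

Thus the example $t^pe^{t-1}$, treated in [RF] for $p>3$, works for every $p\ge1$, including $p=1$ and $p=2$.

We also improve the disjointness theorem. Any $f,g$ are within $\||f|\wedge|g|\|$ of the disjoint vectors $f1_{|f|\ge|g|}$ and $g1_{|g|>|f|}$, so it suffices to bound this quantity.

**Theorem D.**

(a) *Suppose $M(\sqrt t)$ is convex on $[0,1]$. Let $\widetilde M$ be an Orlicz function with $\widetilde M(st)\le Ks^p\widetilde M(t)$ for $s,t\in[0,1]$, where $p>2$. If $0<\delta\le1$, $n\le\infty$, $T\in\operatorname{Emb}_{1+\delta}(\ell_{\widetilde M}^n,\ell_M)$, and $u,v$ are disjoint unit vectors, then*
$$\rho(|Tu|\wedge|Tv|)\le C(K,q)\,\delta^{1-2/p}.$$

(b) *Suppose that either $M(\sqrt t)$ is convex near $0$ and $\liminf_{t\to0}M(\sqrt2t)/M(t)>2$, or it is concave near $0$ and $\limsup_{t\to0}M(\sqrt2t)/M(t)<2$. Then $\||Tu|\wedge|Tv|\|\to0$ as $\delta\to0$, uniformly over $T\in\operatorname{Emb}_{1+\delta}(\ell_M,\ell_M)$ and disjoint unit vectors $u,v$.*

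Under (H1), both $M'(t)/t$ and $M(t)/t^3$ increase. So (a) contains [RF, Theorem 1.6], with a rate. Part (b) also covers exponents $1\le p<2$.

**Plan.** In §2 we find a scaling limit of $M$ that is extremal with respect to Gaussian smoothing. In §3 we show that vectors at the corresponding scales have almost disjoint images, and we use them to recover the modular from the norm. This yields (3) with $n_0$ depending on $\varepsilon$. In §4 we remove that dependence by a blow-up and iteration argument.

## 2. Preliminaries

Let $\mathcal K$ be the set of even convex functions $\Phi$ with $\Phi(0)=0$, $\Phi(1)=1$ and
$$s\Phi(t)\le\Phi(st)\le s^q\Phi(t)\qquad(s\ge1,\ t\in\mathbb R).\tag{2.1}$$
It is convex and compact in $C(\mathbb R)$ with locally uniform convergence, and it contains every $M_\lambda$. Let $\mathcal E\subset\mathcal K$ be the compact set of cluster points of $M_\lambda$ as $\lambda\to0$.

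We have $\|x\|_\infty\le\|x\|$ and
$$\min(\|x\|,\|x\|^q)\le\rho(x)\le\max(\|x\|,\|x\|^q).\tag{2.2}$$
In particular $|\|x\|-1|\le|\rho(x)-1|$. A convex function bounded on bounded sets is Lipschitz on bounded sets, and this applies to $\rho$.

By (2.1), for every $\theta>0$ there is $\theta'\in(0,1)$ such that
$$|M(a+b)-M(a)-M(b)|\le\theta M(a)\qquad\text{if }|b|\le\theta'|a|.\tag{2.3}$$
Consequently, for all $a,b$,
$$|M(a+b)-M(a)-M(b)|\le\theta\big(M(a)+M(b)\big)+C_\theta M(|a|\wedge|b|).\tag{2.4}$$
We also write
$$\Delta(a,b)=\tfrac12\big(M(a+b)+M(a-b)\big)-M(a)-M(b).$$

Let $\gamma$ be a standard Gaussian variable. For an even convex $f$ of polynomial growth and $r\ge0$, define
$$P_rf(t)=\mathbb Ef(t+r\gamma)-\mathbb Ef(r\gamma)=\mathbb E\Big[\tfrac12f(r\gamma+t)+\tfrac12f(r\gamma-t)-f(r\gamma)\Big].\tag{2.5}$$
The last integrand is nonnegative, and $P_sP_r=P_{\sqrt{r^2+s^2}}$. For $\Phi\in\mathcal K$ put
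$$J(\Phi,r)=\frac{P_r\Phi}{P_r\Phi(1)}\quad(r<\infty),\qquad J(\Phi,\infty)(t)=t^2.$$

**Lemma 1.** *The map $J:\mathcal K\times[0,\infty]\to C(\mathbb R)$ is well defined and continuous. There is a constant $C$ such that, for $\sigma>0$ and $z\ne0$,*
$$M(\sigma)\min(1,z^2/\sigma^2)\le C\min(1,\sigma/|z|)\,P_\sigma M(z).\tag{2.6}$$

*Proof.* Let $g$ be the Gaussian density. The function $(P_1\Phi)''=\Phi*g''$ is jointly continuous in $(\Phi,t)$. It is strictly positive, being the convolution of $g$ with the nonzero positive measure $\Phi''$. By compactness of $\mathcal K$ and convexity,
$$P_1\Phi(t)=\big(\tfrac12(P_1\Phi)''(0)+o(1)\big)t^2\quad(t\to0),\qquad P_1\Phi(t)\ge c\min(t^2,|t|),$$
uniformly in $\Phi$, with $c>0$. Also $P_r\Phi(t)=\Phi(r)\,P_1\Phi_r(t/r)$, where $\Phi_r=\Phi(r\,\cdot)/\Phi(r)\in\mathcal K$.

The expansion gives continuity at $r=\infty$. The lower bound gives $P_r\Phi(1)>0$ and (2.6). Continuity at finite $r$ follows from dominated convergence. ∎

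**Lemma 2.** *If $\mathcal E\ne\{t^2\}$, there is $\Phi\in\mathcal E$ with the following property. Every probability measure $\pi$ on $\mathcal E\times[0,\infty]$ satisfying*
$$\Phi(t)=\int J(\Psi,r)(t)\,d\pi(\Psi,r)\qquad(t\in\mathbb R)$$
*is concentrated on $\{r=0\}$.*

*Proof.* The set $B=J(\mathcal E\times[0,\infty])$ is compact and contains $\mathcal E$. Its closed convex hull in the Fréchet space $C(\mathbb R)$ is compact. By the Krein–Milman theorem the hull has an extreme point $V\ne t^2$, and $V\in B$ by Milman's theorem [Ph, §1].

Write $V=J(\Phi,r_*)$ with $\Phi\in\mathcal E$ and $r_*$ as large as possible. The maximum exists by compactness, and it is finite because $V\ne t^2$.

Given $\pi$, apply $P_{r_*}$ to the representation of $\Phi$, using Tonelli's theorem in (2.5). After normalization we obtain
$$V=\int J\Big(\Psi,\sqrt{r^2+r_*^2}\Big)\,w(\Psi,r)\,d\pi,\qquad w>0,\quad\int w\,d\pi=1.$$
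An extreme point is represented only by its Dirac measure [Ph, §1]. Hence $J(\Psi,\sqrt{r^2+r_*^2})=V$ for $\pi$-almost every $(\Psi,r)$. Maximality of $r_*$ forces $r=0$ almost everywhere. ∎

The next lemma is a variant of the block construction in [LT, §4.a].

**Lemma 3.** *Let $F_n(x)=\sum_\nu c_{n\nu}M(a_{n\nu}(x))$ be finite on $\mathbb R^m$, where $c_{n\nu}\ge0$ and the $a_{n\nu}$ are linear functionals with $\sup_\nu\|a_{n\nu}\|\to0$. Suppose $F_n$ converges pointwise to a finite function $F$. Then $F$ is a locally uniform limit of functions $\rho\circ Q$, with $Q:\mathbb R^m\to c_{00}$ linear.*

*Proof.* By Dini's theorem we may assume the sums are finite. Let the coordinates of $Q_n$ be the functionals $a_{n\nu}$, each repeated an independent Poisson number of times with mean $c_{n\nu}$. Then
$$\mathbb E\rho(Q_nx)=F_n(x),\qquad\operatorname{Var}\rho(Q_nx)\le F_n(x)\sup_\nu M(a_{n\nu}(x))\to0.$$
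Along a subsequence, almost surely $\rho\circ Q_n\to F$ on $\mathbb Q^m$. For convex functions this implies locally uniform convergence. ∎

## 3. Proof of Theorem B

Suppose the theorem fails for some $\varepsilon$. Then there are $T_n\in\operatorname{Emb}_{1+1/n}(\ell_M^{m_n},\ell_M)$, with $n^2\le m_n\le\infty$, and vectors $\|x_n\|\le1$ such that $|\rho(T_nx_n)-\rho(x_n)|>\varepsilon$.

Some $n$ coordinates of $x_n$ carry modular at most $1/n$. Deleting them changes both modulars by $o(1)$. After relabelling, we may therefore assume that $x_n$ vanishes on $\{1,\dots,n\}$.

All limits in $n,j,k$ in this section are taken along a fixed free ultrafilter. Put
$$\alpha=\lim_n\rho(x_n),\qquad\beta=\lim_n\rho(T_nx_n).$$
We will reach a contradiction by proving $\alpha=\beta$.

### 3.1. Symmetrization and reduction

Let $W_n$ be the group of signed permutations of the first $n$ coordinates. On $\mathbb N\times W_n$, let $\mu_n$ be counting measure times uniform probability. For $y\in c_{00}$ and large $n$, define
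$$\hat y(l,U)=(T_nUy)_l,\qquad\xi(l,U)=(T_nx_n)_l,\qquad\langle F\rangle=\lim_n\int F\,d\mu_n.$$
The joint distribution of $(\xi,\hat e_1,\dots,\hat e_n)$ is invariant under permutations and sign changes of the $\hat e_i$. We refer to this as *symmetry*.

The function $G(y)=\langle M(\hat y)\rangle$ is convex and satisfies the bounds (2.2). In particular it equals $1$ on the unit sphere, and its Lipschitz constant on the ball of radius $R\ge1$ is $O(R^q)$.

Take $\Phi$ from Lemma 2, or $\Phi=t^2$ if $\mathcal E=\{t^2\}$. Choose $\lambda_j\to0$ with $M_{\lambda_j}\to\Phi$. Let $I,I'\subset\mathbb N$ be disjoint sets, depending on $j$, of cardinality $N_j=\lfloor1/M(\lambda_j)\rfloor$.

For $s\in[0,1]$, let $y_j(s)$ be $\lambda_j$ times the indicator of a subset of $I$ of size $\lfloor sN_j\rfloor$. Define $y'_j(s)$ in the same way in $I'$. Then $\rho(y_j(s))\to s$.

**Claim.** *Let $s,s'\in[0,1]$, let $b=\widehat{y_j(s)}$, and let $a$ be either $\xi$ or $\widehat{y'_j(s')}$. Then*
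$$\lim_j\langle M(a+b)-M(a)-M(b)\rangle=0.\tag{3.1}$$

Assume the claim, and put $g(s)=\lim_jG(y_j(s))$. If $s+s'\le1$, the vector $y_j(s)+y_j'(s')$ differs from a permutation of $y_j(s+s')$ in at most one coordinate, of size $\lambda_j$. Thus $g(s+s')=g(s)+g(s')$. Since $g\ge0$ and $g(1)=1$, we get $g(s)=s$.

The modular of $x_n+Uy_j(1-\alpha)$ does not depend on $U$, and it tends to $1$ in the iterated limit. So (3.1) with $a=\xi$ gives
$$1=\beta+g(1-\alpha)=\beta+1-\alpha,$$
as required. It remains to prove the claim.

### 3.2. The case $\mathcal E=\{t^2\}$

Fix $j$. By symmetry it suffices to show $\langle\Delta(a,b)\rangle=0$.

Given $\theta>0$, there is $\tau>0$ such that
$$|\Delta(a,b)|\le\theta\big(M(a)+M(b)\big)\quad\text{whenever }|a|\wedge|b|\le\tau.$$
Indeed, if the ratio of the smaller number to the larger is at most $\theta'$, use (2.3). Otherwise both are at most $\tau/\theta'$, and we use $M_\lambda\to t^2$. Since $|a|,|b|\le2$, it remains to show that $\mu_n\{|a|>\tau,\ |b|>\tau\}\to0$.

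We have $M(t)/t\to0$ at $0$, since otherwise $M_\lambda\to|t|$. Therefore
$$\sup_l\sum_{i\le n}|(T_ne_i)_l|\le2\|e_1+\dots+e_n\|=o(n).$$
Fix $l$ and the vectors $Ue_i$ for $i\in I'$. This determines $a$, and the conditional mean of $|b|$ is at most $\lambda_jN_j\,o(n)/(n-N_j)=o(1)$, uniformly. Also $\mu_n\{|a|>\tau\}\le2^q/M(\tau)$. Markov's inequality completes this case.

### 3.3. The case $\mathcal E\ne\{t^2\}$

For a finite set $A$, put $\sigma_A=\lambda_j(\sum_{i\in A}\hat e_i^{\,2})^{1/2}$.

**Step 1: a first variation at a Gaussian vector.** Let $\gamma_i$ be independent standard Gaussians. For $k\in\mathbb N$, choose $L\subset I'$ with $|L|=\lceil N_j/k\rceil$. Set
$$u=\lambda_j\sum_{i\in I}\gamma_ie_i,\qquad v=\lambda_j1_L.$$
At each point of $\mathbb N\times W_n$, the variable $\hat u$ has the law of $\sigma_I\gamma$. For $r\ge0$ and $t\in\mathbb R$, define
$$\varphi(r)=\mathbb E\Phi(r\gamma),\qquad f(r)=\lim_j\mathbb EG(ru),\qquad f_k(r,t)=\lim_j\mathbb EG(ru+tv).$$
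We have
$$\rho(ru+tv)=M(\lambda_j)\sum_{i\in I}M_{\lambda_j}(r\gamma_i)+|L|M(\lambda_j)M_{\lambda_j}(t).$$
As $j\to\infty$, this is bounded in every $L^p$ with $p<\infty$, by (2.1). It tends in probability to $\varphi(r)+\Phi(t)/k$, by Chebyshev's inequality. The bounds (2.2) for $\rho$ and $G$ now show that $f$ and $f_k$ are finite, and that
$$f_k(r,t)=1\quad\text{whenever}\quad\varphi(r)+\Phi(t)/k=1.\tag{3.2}$$
Since $\lim_j\|v\|\le k^{-1/q}$, the convex functions $f_k(\cdot,t)$ tend pointwise to $f$.

For nonnegative convex functions on $\mathbb R^d$ with a common polynomial bound, ultrafilter limits are locally uniform, so they commute with Gaussian expectations. Thus $\mathbb EG(ru)=\mathbb E\langle M(r\gamma\sigma_I)\rangle$. In particular $\langle M(\sigma_I)\rangle$ is bounded in $j$, and
$$f(r)=\mathbb E\Theta(r\gamma),\qquad\text{where }\Theta(t)=\lim_j\langle M(t\sigma_I)\rangle.$$
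Differentiating the Gaussian density shows that $f$ and $\varphi$ are smooth on $(0,\infty)$.

Choose $r_0$ with $\varphi(r_0)=1$. Then $f(r_0)=1$ by (3.2). Both functions are convex and vanish at $0$, so $\kappa=f'(r_0)/\varphi'(r_0)$ is positive and finite.

Fix $t\ne0$. For large $k$, define $r_k$ by $\varphi(r_k)=1-\Phi(t)/k$. Then $k(r_0-r_k)\to\Phi(t)/\varphi'(r_0)$. By convexity of $f_k(\cdot,t)$ and differentiability of $f$,
$$\frac{f_k(r_0,t)-f_k(r_k,t)}{r_0-r_k}\longrightarrow f'(r_0).$$
Since $f_k(r_k,t)=1=f(r_0)$, it follows that $k(f_k(r_0,t)-f(r_0))\to\kappa\Phi(t)$. With $\sigma=r_0\sigma_I$ and $z=\hat v$, this says
$$\lim_k\lim_j\,k\,\langle P_\sigma M(tz)\rangle=\kappa\Phi(t)\qquad(t\in\mathbb R).\tag{3.3}$$

**Step 2: using extremality.** Where $z\ne0$,
$$P_\sigma M(tz)=P_\sigma M(z)\;J\big(M_{|z|},\sigma/|z|\big)(t).$$
Push the measure $kP_\sigma M(z)\,d\mu_n$ forward to the compact space $\mathcal K\times[0,\infty]$ by the map $(M_{|z|},\sigma/|z|)$. Take weak* limits in $n$, then $j$, then $k$. By (3.3), the resulting measure $\pi$ has mass $\kappa$ and satisfies $\int J\,d\pi=\kappa\Phi$.

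Since $|z|\le2\|v\|$ and $\lim_k\lim_j\|v\|=0$, the measure $\pi$ is supported on $\mathcal E\times[0,\infty]$. Lemma 2 gives $\int\min(1,r)\,d\pi=0$. By (2.6),
$$\lim_k\lim_j\,k\,\big\langle M(\sigma)\min(1,z^2/\sigma^2)\big\rangle=0,\tag{3.4}$$
where the integrand is read as $0$ if $\sigma=0$.

By symmetry we may randomize the signs of the $\hat e_i$ for $i\in L$. The Paley–Zygmund inequality then gives $z^2\ge\sigma_L^2/2$ with probability at least $1/12$. Hence (3.4) also holds with $\sigma_L$ in place of $z$.

The set $I'$ is covered by $k$ of its subsets of size $|L|$. Symmetry and subadditivity of $\min(1,\cdot)$ therefore give
$$\lim_j\big\langle M(\sigma)\min(1,\sigma_{I'}^2/\sigma^2)\big\rangle=0.$$
Now $M(\sigma\wedge\sigma_{I'})\le M(\sigma)\min(1,\sigma_{I'}/\sigma)$. Apply Cauchy–Schwarz, and use (2.1) to remove the constant $r_0$. We obtain
$$\lim_j\langle M(\sigma_I\wedge\sigma_{I'})\rangle=0.\tag{3.5}$$

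**Step 3: conclusion.** For disjoint sets $I_1,\dots,I_m$ of size $N_j$, we have pointwise
$$\sum_hM(|\xi|\wedge\sigma_{I_h})\le M(\xi)+\sum_{h<h'}M(\sigma_{I_h}\wedge\sigma_{I_{h'}}).$$
To see this, bound the term with the largest $\sigma_{I_h}$ by $M(\xi)$, and pair every other index with that one. Symmetry and (3.5) give $m\lim_j\langle M(|\xi|\wedge\sigma_I)\rangle\le\beta$ for every $m$. Thus
$$\lim_j\langle M(|\xi|\wedge\sigma_I)\rangle=0.\tag{3.6}$$

Let $\sigma'=|\xi|$ if $a=\xi$, and $\sigma'=\sigma_{I'}$ otherwise. Randomize all signs in $I\cup I'$. Then $|b|=Y\sigma_I$ and $|a|=Y'\sigma'$, where $Y$ and $Y'$ have $q$-th moments bounded by a constant, by Khintchine's inequality. By (2.1),
$$M(|a|\wedge|b|)\le\max(1,Y,Y')^q\,M(\sigma'\wedge\sigma_I).$$
So (3.5) and (3.6) imply $\lim_j\langle M(|a|\wedge|b|)\rangle=0$. Now (2.4) proves (3.1), and hence Theorem B. ∎

## 4. Proof of Theorem A

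Write $\mathcal B=\{\pm e_l:l\in\mathbb N\}$. The modular of a vector $w$ outside its largest coordinate is $\rho(w)-M(\|w\|_\infty)$. Therefore
$$\|w_j\|\to1\ \text{ and }\ \|w_j\|_\infty\to1\quad\Longrightarrow\quad\operatorname{dist}(w_j,\mathcal B)\to0.\tag{4.1}$$

**Lemma 4.** *Suppose $M\notin C_M$. If $T_j\in\operatorname{Emb}_{1+\delta_j}(\ell_M^{n_j},\ell_M)$ with $n_j\to\infty$ and $\delta_j\to0$, then $\sup_i\operatorname{dist}(T_je_i,\mathcal B)\to0$.*

*Proof.* Otherwise, by (4.1), along a subsequence there are $w_j=T_je_{i_j}$ with $\|w_j\|_\infty\le\theta<1$. The function $t\mapsto\rho(tw_j)/\rho(w_j)$ is a countable convex combination of functions $M_\lambda$ with $\lambda\le\theta$. By Theorem B it tends to $M$ uniformly on $[0,1]$. Hence $M\in C_{M,\theta}$.

For $\lambda\le1$, the operation $F\mapsto F(\lambda\,\cdot)/F(\lambda)$ takes convex combinations of functions $M_s$ to convex combinations of the $M_{\lambda s}$. It follows that $M_\lambda\in C_{M,\lambda\theta}$, and so $C_{M,\Lambda}\subset C_{M,\Lambda\theta}$ for $\Lambda\le1$. Iterating gives $M\in C_M$, a contradiction. ∎

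**Lemma 5.** *If $M$ is not $t^2$ on $[0,1]$, there is $C$ such that every linear contraction $A$ of $\ell_M^3$ sufficiently close to $\mathrm{Id}$ satisfies $\|\mathrm{Id}-A\|\le C\operatorname{tr}(\mathrm{Id}-A)$.*

*Proof.* The trace is nonnegative. If the lemma fails, there are contractions $A_k\to\mathrm{Id}$ such that, with $\varepsilon_k=\|A_k-\mathrm{Id}\|>0$,
$$(A_k-\mathrm{Id})/\varepsilon_k\to B\ne0,\qquad\operatorname{tr}B=0.$$
For $s\ge0$, the map $e^{sB}=\lim_kA_k^{\lfloor s/\varepsilon_k\rfloor}$ is a contraction of determinant $1$, hence an isometry.

The isometry group of $\ell_M^3$ is compact, so it preserves an inner product. Since the group contains the signed permutations, this is a multiple of the standard inner product. Its Lie algebra is thus a nonzero subspace of $\mathfrak{so}(3)$ invariant under conjugation by signed permutations. Sign changes isolate an elementary skew matrix, and permutations give the other two. So the group contains $SO(3)$, and the norm is Euclidean.

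For $\psi(t)=M(\sqrt t)$, this gives $\psi(a)+\psi(b)=1-\psi(1-a-b)=\psi(a+b)$ whenever $a,b\ge0$ and $a+b\le1$. Hence $\psi(t)=t$ on $[0,1]$, a contradiction. ∎

### (4) implies (3)

It suffices to prove the property in (3) for one finite dimension $n_0$. Larger dimensions then follow by restriction to coordinate subspaces.

Suppose it fails in every finite dimension $n$. By (4.1), for each $n$ there are embeddings of arbitrarily small distortion for which some $\|Te_i\|_\infty$ stays below $1$ by a fixed amount depending on $n$. After rescaling, we can choose $T_n:\ell_M^n\to\ell_M$ with
$$(1-\delta_n)\|x\|\le\|T_nx\|\le\|x\|,\qquad\eta_n:=\frac1n\sum_{i\le n}\big(1-\|T_ne_i\|_\infty\big)>0,\qquad\delta_n\le\frac{\eta_n}n.$$

By Lemma 4, for large $n$ the vectors $T_ne_i$ are uniformly close to signed basis vectors. These have distinct indices, since $\|T_n(e_i\pm e_l)\|\ge1-\delta_n$. Composing with a signed permutation, we may write
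$$T_ne_i=d_ie_i+Re_i,\qquad d_i=\|T_ne_i\|_\infty,\qquad R_{ii}=0,\qquad\max_i\big(1-d_i+\|Re_i\|\big)\to0.$$
Here $R$ and $d_i$ depend on $n$, and $R_{li}=(Re_i)_l$. We have
$$\frac1n\sum_{i\le n}\rho(Re_i)\le q\eta_n,\qquad\frac1{n(n-1)}\sum_{\substack{i,l\le n\\ i\ne l}}|R_{li}|\le C\eta_n.\tag{4.2}$$
The first bound follows from $\rho(Re_i)\le1-M(d_i)\le q(1-d_i)$. For the second, apply Lemma 5 to all $3\times3$ principal submatrices of $T_n$, which are contractions, and average.

**Step 1: the blow-up.** With $U$ uniform in $W_n$, set
$$G_n(x)=\eta_n^{-1}\,\mathbb E\rho(RUx).$$
These functions are convex and invariant under sign changes. They satisfy $G_n(e_i)\le q$ and $G_n(2x)\le2^qG_n(x)$. Along a subsequence they therefore converge, locally uniformly on each $\mathbb R^m$, to a function $G$ on $c_{00}$ with the same properties. (This $G$ is unrelated to that of §3.)

Call $x\in c_{00}$ *regular* if $M$ is differentiable at each nonzero coordinate of $x$. For such $x$, put $H(x)=\sum_{x_i\ne0}x_iM'(x_i)$, so that $0\le H\le q\rho$. We claim that
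$$G(x)=H(x)\quad\text{for regular }x\text{ with }\|x\|=1.\tag{4.3}$$

Write $z=Ux$, $w=Rz$ and $S=\operatorname{supp}z$. Then
$$1+O(\delta_n)=\rho(T_nz)=\sum_{l\in S}M(d_lz_l+w_l)+\rho(w)-\sum_{l\in S}M(w_l).\tag{4.4}$$
For $l\in S$ we have $w_l=\sum_{i\in S\setminus\{l\}}R_{li}z_i$. So (4.2) gives, with constants depending on $x$,
$$\mathbb E\sum_{l\in S}M(w_l)=O(\eta_n/n),\qquad\mathbb E\sum_{l\in S}\big(1-d_l+|w_l|\big)=O(\eta_n).$$
Also $\mathbb E\sum_{l\in S}M'(z_l)w_l=0$, because the signs are independent and $R_{ll}=0$.

The quantities $1-d_l$ and $w_l$ tend to $0$ uniformly. A first-order expansion at the finitely many nonzero points $\pm x_i$ thus gives
$$\mathbb E\sum_{l\in S}M(d_lz_l+w_l)=1-\eta_nH(x)+o(\eta_n).$$
Taking expectations in (4.4) and dividing by $\eta_n$ proves (4.3).

**Step 2: an estimate independent of dimension.** The function $M$ has only countably many points of nondifferentiability. So if $x\in c_{00}$ and $\|x\|\le1$, then $sx$ is regular for all but countably many $s\in(0,1)$. For such $s$, we can add a vector $y$, supported on two new coordinates, so that $sx+y$ is regular and has norm $1$. Then
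$$G(sx)\le G(sx+y)=H(sx+y)\le q.$$
Thus $G\le q$ on the unit ball of $(c_{00},\|\cdot\|)$. Since $G(2x)\le2^qG(x)$, the function $G$ is Lipschitz on that ball.

Now let $\|x\|=1$, $0<\tau<1/(2q)$ and $1-\tau<s<1$. Then $\rho(y)\le1-s^q\le q\tau$, and
$$|H(sx)-G(x)|\le|G(sx+y)-G(x)|+H(y)\le C\tau^{1/q}.$$
Integrating $\frac d{ds}\rho(sx)=H(sx)/s$ yields
$$\big|\rho((1-\tau)x)+\tau G(x)-1\big|\le C\tau^{1+1/q}\qquad(x\in c_{00},\ \|x\|=1).\tag{4.5}$$
Here and in Step 3, $C$ depends only on $q$.

**Step 3: iteration.** Fix $m$ and a small $\tau$. Lemma 3 applies to $\tau G_n$ on $\mathbb R^m$, since $\max_i\|Re_i\|\to0$. It gives a linear map $Q:\mathbb R^m\to c_{00}$ with $|\rho(Qx)-\tau G(x)|\le\tau^2$ for $\|x\|\le1$.

Define $A_m:\ell_M^m\to\ell_M^{m'}$, for a suitable finite $m'$, by $A_mx=((1-\tau)x,Qx)$. By (4.5) and (2.2),
$$\big|\|A_mx\|-\|x\|\big|\le C\tau^{1+1/q}\|x\|,\qquad\|A_mx\|_\infty\le\max\big((1-\tau)\|x\|_\infty,\ C\tau^{1/q}\|x\|\big).$$

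Start in dimension $\lceil1/\tau\rceil$ and compose $\lceil1/\tau\rceil$ successive maps of this kind. Call the result $T^\tau$. As $\tau\to0$, the dimension of its domain tends to infinity and its distortion tends to $1$. But
$$\limsup_{\tau\to0}\|T^\tau e_1\|_\infty\le e^{-1}.$$
This contradicts Lemma 4 and proves (3).

### (3) implies (2), and (2) implies (1)

We argue as in [RF]. Fix a finite $n\ge n_0$ and a small $\varepsilon>0$. For small $\delta$, the signed basis vectors supplied by (3) have distinct indices. So every $T\in\operatorname{Emb}_{1+\delta}(\ell_M^n,\ell_M)$ is within $n\varepsilon$ of the restriction of a signed permutation. The isometry group therefore acts $2n\varepsilon$-transitively on these embeddings.

Since $\varepsilon$ is arbitrary and the spaces $\ell_M^n$, $n\ge n_0$, are cofinal, (2) follows. That (2) implies (1) is [CRD, Proposition 8.15].

### (1) implies (4)

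Suppose $M\in C_M$. By compactness of $\mathcal K$, some sequence of convex combinations of functions $M_\lambda$, with parameters tending uniformly to $0$, converges on $\mathbb R$ to a function equal to $M$ on $[0,1]$. The construction of Lemma 3, with $m=1$, gives $w_j\in c_{00}$ such that
$$\|w_j\|_\infty\to0,\qquad\rho(tw_j)\to M(t)\quad\text{uniformly on }[0,1].$$
For fixed $n$, send $e_1,\dots,e_n$ to disjoint copies of $w_j$, the first being $w_j$ itself. This defines maps $\ell_M^n\to\ell_M$ with distortion tending to $1$.

Let $F\ni e_1$ be any finite-dimensional subspace, and let $\delta>0$. Composing these maps with the projection onto sufficiently many coordinates gives, for all large $j$, a member of $\operatorname{Emb}_{1+\delta}(F,\ell_M)$ sending $e_1$ to $w_j$. If $\ell_M$ were guarded Fraïssé, the distance from $w_j$ to the orbit $\operatorname{Iso}(\ell_M)e_1$ would therefore tend to $0$.

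We now use a classical theorem [Ro, Chapter IX; BS]: in an infinite-dimensional real Banach space with a normalized $1$-symmetric basis whose norm is not the $\ell_2$ norm, every surjective linear isometry is a signed permutation. Our norm is not the $\ell_2$ norm, by the last paragraph of the proof of Lemma 5. So the orbit of $e_1$ is $\mathcal B$. But $\operatorname{dist}(w_j,\mathcal B)\ge1-\|w_j\|_\infty\to1$, a contradiction. ∎

## 5. Consequences

**Proof of Corollary C.** (a) Regular variation means $M_\lambda\to t^p$, so $C_M=\{t^p\}$. Apply Theorem A.

(b) For $0<a<1$, put
$$\widetilde M(t)=\max\{M(at),\ 1+(q+1)(|t|-1)\}.$$
On $[0,1]$ we have $1+(q+1)(t-1)\le t^q\le M(t)$. Hence $M(at)\le\widetilde M(t)\le M(t)$ there, and
$$a\|x\|_M\le\|x\|_{\widetilde M}\le\|x\|_M.$$
Near $0$ we have $\widetilde M=M(a\,\cdot)$, so $C_{\widetilde M}=C_M$. Every member of this set is at least $t^q$ on $[0,1]$, whereas $\widetilde M(t)<t^q$ for $t<1$ close to $1$. Thus $\widetilde M\notin C_{\widetilde M}$, and Theorem A applies. Take $a$ close to $1$. ∎

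**The threshold $n_0$ cannot always be $2$.** Let $M(t)=(t+t^2)/2$ on $[0,1]$, so that $C_M=\{t\}$ and (4) holds. Normalized disjoint vectors with small supremum norm span almost isometric copies of $\ell_1^m$. Every two-dimensional real normed space embeds almost isometrically in some $\ell_1^m$. So there are almost isometric embeddings of $\ell_M^2$ for which $\|Te_1\|_\infty$ is arbitrarily small.

**Proof of Theorem D.** We use the convexity argument behind Lamperti's inequality [La]. Write $\psi(t)=M(\sqrt t)$, and for real $a,b$ put $m=|a|\wedge|b|$.

(a) Our extension of $M$ makes $\psi$ convex on $[0,\infty)$. For $0<s\le1$,
$$\tfrac12\big(M(a+sb)+M(a-sb)\big)-M(a)\ge\psi(a^2+s^2b^2)-\psi(a^2)\ge\psi\big((1+s^2)m^2\big)-\psi(m^2)\ge s^2M(m).$$
By disjointness, $\|u\pm sv\|_{\widetilde M}\le1+Ks^p$. Summing over the coordinates of $Tu$ and $Tv$, and using (2.2), gives
$$s^2\rho(|Tu|\wedge|Tv|)\le(1+\delta)^q(1+Ks^p)^q-(1+\delta)^{-q}\le C(K,q)(\delta+s^p).$$
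Take $s=\delta^{1/p}$.

(b) Use the sign $+$ in the convex case and $-$ in the concave case. There are $c>0$ and $\tau\in(0,1/2]$ such that, for $|a|,|b|\le2\tau$,
$$\pm\Delta(a,b)\ge\pm\big(\psi(a^2+b^2)-\psi(a^2)-\psi(b^2)\big)\ge\pm\big(\psi(2m^2)-2\psi(m^2)\big)\ge cM(m).$$
Apply Theorem B to $\tau u$, $\tau v$ and $\tau(u\pm v)$. Since $u$ and $v$ are disjoint, $\sum_l\Delta(\tau(Tu)_l,\tau(Tv)_l)\to0$ uniformly as $\delta\to0$. Hence $\rho(\tau(|Tu|\wedge|Tv|))\to0$, and (2.2) finishes the proof. ∎
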